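\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic bases of order $2+\varepsilon$ beyond the Erd\H{o}s--R\'enyi bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and R\'enyi showed in 1960 that an infinite $B_2[g]$-set can have $x^{1/2-\eps}$ elements up to every large $x$, with $g$ of order $1/\eps$. Later work improved the constant but not the order. We prove that
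\[
g\le\exp\big(O(\sqrt{\log(1/\eps)})\big)
\]
suffices, and that the set can also be made an asymptotic basis of order $2+\eps$. Thus the gap between the attainable exponent and $1/2$ decays faster than every power of $g$. The proof builds a long sequence of nearly extremal finite sets from power sums of irreducible polynomials, in such a way that any two of them give few representations of every sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sidon sets and $B_2[g]$-sets}
A set $\cS\subset\N$ is a \emph{$B_2[g]$-set} if no integer has more than $g$ representations $s_1+s_2$ with $s_1\le s_2$ in $\cS$. The $B_2[1]$-sets are the Sidon sets. Writing $\cS(x)=|\cS\cap[1,x]|$, we have $\cS(x)\ll_g x^{1/2}$ by counting sums. Finite Sidon sets attain this order of magnitude. The difficulty is to come close to it for all $x$ at once.

Erd\H{o}s asked whether a Sidon set can satisfy $\cS(x)\gg x^{1/2-\eps}$ for every $\eps>0$. The record is $x^{\sqrt2-1+o(1)}$, due to Ruzsa \cite{Ru98}; see also Cilleruelo \cite{Ci14}. Erd\H{o}s and R\'enyi \cite{ER60} used the probabilistic method to obtain a $B_2[g]$-set with $\cS(x)\gg x^{1/2-\eps}$ whenever $g>\frac1{2\eps}-1$. Cilleruelo \cite{Ci10} relaxed this condition to $g>\frac1{4\eps}-\frac12$. His greedy algorithm \cite{Ci16} and the work of Pliego \cite{Pl24} give
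\begin{equation}\label{eq:old}
\cS(x)\gg x^{\frac12-\frac1{4g+2}}.
\end{equation}
An explicit construction of Ruzsa \cite[Section~2]{CKRV} needs $g$ to be more than exponential in $1/\eps$. To our knowledge, every construction in the literature loses at least a constant multiple of $1/g$ in the exponent.

\subsection{Asymptotic bases}
A set is an \emph{asymptotic basis of order $k$} if all large integers are sums of $k$ of its elements. Erd\H{o}s and Tur\'an \cite{ET41} conjectured that no $B_2[g]$-set is an asymptotic basis of order $2$. Following Cilleruelo's terminology \cite{Ci15}, we call $\cS$ an \emph{asymptotic basis of order $2+\eps$} if every large integer $m$ has a representation
\[
m=s_1+s_2+s_3,\qquad s_1,s_2,s_3\in\cS,\qquad s_3\le m^\eps.
\]
Such a set satisfies $\cS(x)^2x^\eps\ge x/2$ for large $x$, and hence
\begin{equation}\label{eq:count}
\cS(x)\ge x^{1/2-\eps}.
\end{equation}
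The following problem therefore strengthens the density question. It also measures how close one can come to a counterexample to the Erd\H{o}s--Tur\'an conjecture.

\begin{problem}
Let $g(\eps)$ be the least $g$ for which some $B_2[g]$-set is an asymptotic basis of order $2+\eps$. How does $g(\eps)$ behave as $\eps\to0$?
\end{problem}

Pilatte \cite{Pi24} proved that $g(1)=1$, solving a problem of Erd\H{o}s, S\'ark\"ozy and S\'os. Niu \cite{Ni26} constructed Sidon bases of order $3-\eta$ for $\eta<0.0527$, so that $g(\eps)=1$ for $\eps>0.9473$. For small $\eps$, Pliego \cite{Pl24} showed that any $g>1/\eps$ is admissible. We prove that $g(\eps)$ is eventually smaller than every positive power of $1/\eps$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. For every $0<\eps\le1/2$, there is a $B_2[g]$-set $\cS\subset\N$ with
\[
g\le\exp\big(C_0\sqrt{\log(1/\eps)}\big)
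\]
which is an asymptotic basis of order $2+\eps$.
\end{theorem}

Taking $\eps=\exp(-(\log g)^2/C_0^2)$ in \eqref{eq:count} gives the following improvement of \eqref{eq:old}.

\begin{corollary}\label{cor:main}
There is an absolute constant $c_0>0$ such that, for every sufficiently large $g$, some $B_2[g]$-set satisfies
\[
\cS(x)\ge x^{\frac12-g^{-c_0\log g}}
\]
for all sufficiently large $x$.
\end{corollary}

\subsection{Structure of this paper}
Section \ref{sec:prelim} contains the probabilistic and algebraic lemmas. In Section \ref{sec:constr} we construct a sequence of nearly extremal subsets of vector spaces of increasing dimension. In Section \ref{sec:rep} we bound their representation functions. Section \ref{sec:basis} transfers the construction to the integers and proves Theorem \ref{thm:main}. Section \ref{sec:remarks} discusses what remains open.

Several ingredients have earlier sources. The parabola is the Sidon set of Erd\H{o}s and Tur\'an \cite{ET41}, and the use of power sums goes back to Bose and Chowla \cite{BC62}. Unique factorization underlies the constructions in \cite{Ru98,Ci14,Pi24,Ni26}. Placing finite Sidon sets in a moving window of digits is Ruzsa's idea \cite[Section~2]{CKRV}, and auxiliary random digits are used to obtain the basis property in \cite{Pi24,Ni26}. Lemma \ref{lem:linear}, and the shortening of a list by a random hash function, are standard devices in coding theory.

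\section{Notation and Preliminaries}\label{sec:prelim}

For finite subsets $X,Y$ of an abelian group and a function $w\ge0$ on that group, put
\[
R(X,w)=\max_z\sum_{x\in X}w(z-x),\qquad R(X,Y)=R(X,1_Y).
\]
Thus $R(X,Y)$ is the largest number of representations of an element as $x+y$ with $x\in X$ and $y\in Y$. An \emph{average} of functions means a convex combination.

Let $X_1,\dots,X_s$ be finite subsets of abelian groups. A \emph{twist} of $X_1\times\dots\times X_s$ is its image under a map
\[
(x_i)_{i\le s}\longmapsto\big(x_i+F_i(x_1,\dots,x_{i-1})\big)_{i\le s},
\]
where the functions $F_i$ are arbitrary. Such a map is injective.

\begin{lemma}\label{lem:twist}
If $X$ and $Y$ are twists of $\prod X_i$ and $\prod Y_i$ in the same ordered product of groups, then
\[
R(X,Y)\le\prod_iR(X_i,Y_i),\qquad R(X,w_1\otimes\dots\otimes w_s)\le\prod_iR(X_i,w_i).
\]
\end{lemma}

\begin{proof}
Fix the sum. Once $x_j,y_j$ are chosen for $j<i$, the element $x_i+y_i$ is determined. This gives the first bound. For the second, sum over $x_s$, then over $x_{s-1}$, and so on.
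\end{proof}

\begin{lemma}\label{lem:linear}
Let $E,U$ be finite vector spaces over $\F_p$, and let $\phi:E\times U\to[0,\Lambda]$ satisfy $\sum_{v,u}\phi(v,u)\le\Lambda|U|$. If $\Gamma:E\to U$ is a uniformly random linear map, then for every integer $k\ge1$,
\[
\mathbb P\Big(\sum_{v\in E}\phi(v,\Gamma v)>p^{2k}\Lambda\Big)\le p^{-k^2}.
\]
\end{lemma}

\begin{proof}
Fix $v_1,\dots,v_{j-1}$ with $j\le k$, and condition on their images under $\Gamma$. Their span has at most $p^{k-1}$ elements, and $\Gamma v$ is uniform for every $v$ outside it. The conditional expectation of $\sum_v\phi(v,\Gamma v)$ is therefore at most $(p^{k-1}+1)\Lambda\le p^k\Lambda$. By induction on $j$, the $k$-th moment of this sum is at most $(p^k\Lambda)^k$. Now apply Markov's inequality.
\end{proof}

We use Janson's inequality \cite[Theorem~8.1.1]{AS16} in the following form.

\begin{lemma}\label{lem:janson}
Select the vertices of a finite graph independently, each with probability $\rho$. Suppose that all degrees are at most $1/(2\rho)$, and let $\mu$ be the expected number of edges with both ends selected. The probability that there is no such edge is at most $e^{-\mu/2}$.
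\end{lemma}

\begin{proof}
Janson's bound is $e^{-\mu+\Delta/2}$, where $\Delta$ is $\rho^3$ times the number of ordered pairs of distinct edges with a common vertex. The degree condition gives $\Delta\le\mu$.
\end{proof}

Now fix an integer $b\ge2$ and a finite field $K$ of characteristic $p>2b$. Let $\cP_d$ be the set of monic irreducible polynomials of degree $d$ over $K$. For large $p$ and $d\le b$ we have $|\cP_d|\ge|K|^d/(2d)$; see \cite[Theorem~2.2]{Ro02}.

For a monic polynomial $f$, let $\tau_j(f)$ be the sum of the $j$-th powers of its roots, and put $\sigma_n(f)=(\tau_1(f),\dots,\tau_n(f))$. Then $\sigma_n(ff')=\sigma_n(f)+\sigma_n(f')$. By Newton's identities, for $e<p$ the map $\sigma_e$ is a bijection from the monic polynomials of degree $e$ to $K^e$. Hence
\begin{equation}\label{eq:newton}
\#\{f\text{ monic}:\deg f=e,\ \sigma_n(f)=z\}\le|K|^{\max(e-n,0)}\qquad(e<p).
\end{equation}
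Define subsets of $K^{2d}$ by
\begin{align*}
T_d&=\sigma_{2d}(\cP_d)&&(1\le d\le b),\\
T_d^*&=\sigma_{2d}(\cP_{d-1})+\big(\{0\}^{2d-2}\times C\big)&&(2\le d\le b),
\end{align*}
where $C=T_1=\{(y,y^2):y\in K\}$ is the parabola. We say that $T_d$ and $T_d^*$ have \emph{height} $d$. Each has between $|K|^d/(2b)$ and $|K|^d$ elements. The set $T_d^*$ is a twist of $T_{d-1}\times C$, and $R(C,C)\le2$. Let $\pi_d$ denote projection onto the first $2d$ coordinates.

\begin{lemma}\label{lem:power}
If $T$ and $T'$ have heights $d\ge e$, then for every $z\in K^{2e}$,
\[
\#\{(x,x')\in T\times T':\pi_ex+x'=z\}\le4|K|^{d-e}.
\]
\end{lemma}

\begin{proof}
A polynomial has at most two ordered factorizations into two monic irreducibles. If $d>e$ and $T=T_d^*$, the count is $|K|$ times the count for $T_{d-1}$. By this observation, and by symmetry when $d=e$, four cases remain.

{\it Case I.} $T=T_d$ and $T'=T_e$. The equation is $\sigma_{2e}(ff')=z$ with $\deg ff'=d+e$. By \eqref{eq:newton}, it has at most $2|K|^{d-e}$ solutions.

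{\it Case II.} $T=T_d$, $T'=T_e^*$ and $d>e$. There are $|K|$ choices for the point of $C$. Since $\deg ff'=d+e-1$, each leaves at most $2|K|^{d-e-1}$ solutions.

{\it Case III.} $T=T'=T_d^*$. Lemma \ref{lem:twist} and Case I give at most four solutions.

{\it Case IV.} $T=T_d$ and $T'=T_d^*$. Put $F=ff'$, so that $\deg F=2d-1\ge3$. The equation fixes $\tau_1(F),\dots,\tau_{2d-2}(F)$. With these fixed, Newton's identities express $\tau_{2d}(F)$ as an affine function of $\tau_{2d-1}(F)$. The remaining equations
\[
\tau_{2d-1}(F)+y=z_{2d-1},\qquad\tau_{2d}(F)+y^2=z_{2d}
\]
therefore give a monic quadratic equation for $y$, and $y$ determines $F$.
\end{proof}

For $1\le d\le b$ and $T$ of height $e$, define a function on $K^{2d}$ by
\[
w_{d,T}(v)=
\begin{cases}
|K|^{d-e}\,\#\{x\in T:\pi_dx=v\},&e\ge d,\\
|K|^{e-d}\,1_T(\pi_ev),&e\le d.
\end{cases}
\]

\begin{lemma}\label{lem:tests}
The following statements hold.

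$(i)$ If $T'$ has height $d$, then $R(T',w_{d,T})\le4$.

$(ii)$ If $d\ge2$ and $v\in K^{2d-2}$, then $\sum_{u\in K^2}w_{d,T}(v,u)=|K|\,w_{d-1,T}(v)$.

$(iii)$ If $d\ge1$ and $v\in K^{2d-2}$, then $u\mapsto w_{d,T}(v,u)$ is at most an average of translates of $1_C$.
\end{lemma}

\begin{proof}
Part $(i)$ restates Lemma \ref{lem:power}, and $(ii)$ follows from the definition.

For $(iii)$, note that $K^2$ is partitioned into $|K|$ translates of $C$. Thus the constant $1/|K|$ is an average of translates of $1_C$. If $e<d$, then $w_{d,T}\le1/|K|$. The same holds if $T=T_e$ with $e>d$, by \eqref{eq:newton}. If $e=d$, the function in question is the indicator of the empty set, a point, or a translate of $C$. Finally, if $T=T_e^*$ with $e>d$, then $w_{d,T}=w_{d,T_{e-1}}$.
\end{proof}

Let $K'$ be the quadratic extension of $K$. Fix $\theta\in K'\setminus K$, and use the basis $1,\theta$ to identify $(K')^2$ with $K^4$. Let $C'\subset K^4$ be the parabola over $K'$.

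\begin{lemma}\label{lem:fuse}
We have $R(C\times C,C')\le8$.
\end{lemma}

\begin{proof}
Write $(y_1+y_2\theta)^2=Q_1(y)+Q_2(y)\theta$. The coefficient of $y_2^2$ in $Q_1$ is minus the norm of $\theta$, so it is nonzero. Suppose that
\[
(\alpha,\alpha^2,\beta,\beta^2)+(y_1,y_2,Q_1(y),Q_2(y))=z.
\]
Then $y=(z_1-\alpha,z_2-\alpha^2)$, and $\beta=z_3-Q_1(y)$ has degree exactly $4$ in $\alpha$. The last coordinate gives an equation of degree exactly $8$ in $\alpha$.
\end{proof}

\section{Construction}\label{sec:constr}

This section and the next prove the following finite statement.

\begin{proposition}\label{prop:chain}
Let $r\ge6$ be an integer, and put $L=2^{r(r-2)}$ and $G=2^{100r}$. There is an integer $D=D(r)\ge1$ such that, for every sufficiently large prime $p$, there are sets
\[
Y^{(j)}\subset\F_p^{2Dj}\times\{0\}\subset\F_p^{2DL}\qquad(0\le j\le L)
\]
with $p^{Dj}\ll_r|Y^{(j)}|\le p^{Dj}$ and $R(Y^{(j)},Y^{(j')})\le G$ for all $j,j'$.
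\end{proposition}

For independent random sets, a union bound over all sums gives only $R(Y^{(j)},Y^{(j')})\ll L/|j-j'|$ when $j\ne j'$. Our sets will instead be twisted products of $O(r)$ algebraic sets of very different sizes, in which the large factors change slowly. Two nearby sets then differ on their large factors only by the changes covered by Lemmas \ref{lem:twist}, \ref{lem:power} and \ref{lem:fuse}. A union bound is needed only on the remaining small factors.

\subsection{Parameters}
Put $b=2^r$. Let $\nu\ge1$ be the total number of moves in the schedule of Section \ref{sec:schedule}; it depends only on $r$. Put
\[
k=13\nu b^r,\qquad\ell=6k\nu,\qquad q=p^\ell,\qquad D=\ell b^2,\qquad K_i=\F_{q^{b^i}}.
\]
Throughout, $p$ is sufficiently large in terms of $r$.

Let $V=(\F_q^2)^{b^r}$. We call its factors \emph{cells} and number them from left to right. For an interval $I$, let $V(I)$ be the subspace supported on the cells in $I$, and let $x|_I$ be the component of $x$ in $V(I)$. Our choices give
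\begin{equation}\label{eq:param}
|V|\le p^{k^2-1},\qquad p^{2k\nu}=q^{1/3}.
\end{equation}

\subsection{Pieces and moves}
A \emph{piece} over a field $K$ is a pair $(\lambda,T)$, where $\lambda:V\to K^{2d}$ is $\F_p$-linear and $T\subset K^{2d}$. It represents the condition $\lambda x\in T$, and $T$ is called its \emph{model}. We use two kinds of pieces. A \emph{stack} of height $d$ has model $T_d$ or $T_d^*$, and a \emph{couple} has model $C\times C$. A stack of height $1$ is called a \emph{token}.

A \emph{configuration} is a finite collection of pieces. We change it by five kinds of moves. In the first three, all pieces involved are over the same field $K$, and $\Gamma$ is an $\F_p$-linear map into $K^2$, to be chosen in Section \ref{sec:rep}.
\begin{itemize}
\item \emph{Push.} Replace a stack $(\lambda,T_{d-1})$ and a token $(\mu,C)$ by the stack $((\lambda,\mu+\Gamma\lambda),T_d^*)$.
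\item \emph{Pop.} Replace a stack $((\lambda,\mu),T_d^*)$, where $\mu$ gives the last two coordinates, by the stack $(\lambda,T_{d-1})$ and the token $(\mu+\Gamma\lambda,C)$.
\item \emph{Join.} Replace tokens $(\lambda,C)$ and $(\mu,C)$ by the couple $((\lambda,\mu+\Gamma\lambda),C\times C)$.
\item \emph{Switch.} Change the model of a stack from $T_d$ to $T_d^*$, or conversely.
\item \emph{Fuse.} Replace a couple $(\lambda,C\times C)$ over $K$ by the token $(\lambda,C')$ over $K'$.
\end{itemize}

\subsection{The schedule}\label{sec:schedule}
For $0\le i\le r$, an \emph{$i$-block} is an interval $(a,a+b^i]\subset(0,b^r]$ with $b^i\mid a$. If $i\ge1$, it is the union of $b$ blocks of length $b^{i-1}$, its \emph{children}. Each block will turn the tokens of its children into one token over a larger field.

Time runs from $0$ to $b^r$, and the initial configuration is empty. At time $a+1$, the $0$-block $(a,a+1]$ receives a new token over $\F_q$, whose map is the projection onto cell $a+1$. For $i\ge1$, put $u=b^{i-1}$. The $i$-block $(a,a+b^i]$ acts in two phases.

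{\it Phase I.} For $0\le j<b$, at time $a+(6+j)u$, it takes over the token of its child $(a+ju,a+(j+1)u]$. The first token starts a stack. Each later token is pushed onto this stack at once, and the stack is switched after a further time $u/8$. The result is a stack with model $T_b$ over $K_{i-1}$.

{\it Phase II.} From time $a+(6+b)u$ on, it makes one move every $u/8$ units of time. Suppose that it holds a stack with model $T_d$ over $K$, where $d\ge2$ is a power of $2$. It performs $d/2$ rounds of the following kind.
\begin{enumerate}
\item Remove two tokens from the stack, each by a switch followed by a pop. In the last round, the second token is simply what remains of the stack.
\item Join the two tokens, and fuse the couple.
\item Push the resulting token onto a new stack over $K'$, and switch that stack. In the first round, the token starts the new stack instead.
\end{enumerate}
This produces a stack with model $T_{d/2}$ over $K'$. The block repeats the procedure until it holds a single token, which is then over $K_i$.

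Phase II has $b-1$ rounds of at most eight moves, so it ends before time $a+(6+2b)u\le a+3b^i$. Thus every token is ready when it is needed. For all $i\ge0$,
\begin{equation}\label{eq:idle}
\text{the block $(a,a+b^i]$ holds one unchanged token during $[a+3b^i,\,a+6b^i)$.}
\end{equation}
Simultaneous moves involve different pieces and are performed in any order. Let $\cC_t$ be the configuration after all events at times at most $t$.

A block is \emph{active} if it holds a piece. Its \emph{territory} is the union of the children it has taken over, or the block itself if $i=0$. By induction on time, the territories of the active blocks partition the cells in $(0,t]$, and existing territories change only by merging. The maps of the pieces held by a block with territory $J$ depend only on $x|_J$. Together they form a system of $\F_p$-linear coordinates on $V(J)$.

An active $i$-block satisfies $a<t<a+6b^i$ and holds at most four pieces. Hence there are always at most $6(r+1)$ territories and at most $24(r+1)$ pieces. Put
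\[
G_0=8^{24(r+1)}.
\]

\subsection{The sets}
A \emph{level} is a multiple of $b^2$ in $[0,b^r]$. For a level $n$, let
\[
X_n=\{x\in V((0,n]):\lambda x\in T\text{ for every }(\lambda,T)\in\cC_n\}.
\]
This set is a product over the territories at time $n$, and $q^n\ll_r|X_n|\le q^n$.

We now record short summaries of parts of $x$ in some of the waiting tokens. For $i\ge0$, put
\[
c_i(n)=\max\big(0,\ b^i(\lfloor n/b^i\rfloor-3)\big),\qquad Z_i(n)=(c_{i+1}(n),c_i(n)].
\]
Then $c_{i+1}(n)\le c_i(n)$ and $c_i(n)>n-4b^i$. If $c_i(n)>0$, put
\[
H_i(n)=(c_i(n)-b^i,c_i(n)]\subset(n-5b^i,n-3b^i].
\]
By \eqref{eq:idle},
\begin{equation}\label{eq:host}
\text{$H_i(n)$ is a territory with one unchanged token at all times in $[n-b^i,n+b^i]$.}
\end{equation}
Let $\mu_{n,i}:V(H_i(n))\to K_i^2$ be the isomorphism given by this token.

If $Z_{i+1}(n)$ is nonempty, then $H_i(n)$ is defined and lies in $Z_i(n)$, to the right of $Z_{i+1}(n)$. For each such $i$ we shall choose a function $\psi_{n,i}:V(Z_{i+1}(n))\to K_i$. Summing over these $i$, define
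\[
\Phi_n(x)=x+\sum_i\mu_{n,i}^{-1}\big(0,\psi_{n,i}(x|_{Z_{i+1}(n)})\big),\qquad Y_n=\Phi_n(X_n).
\]
With the territories ordered from left to right, $Y_n$ is a twist of $X_n$. In particular $|Y_n|=|X_n|$. Moreover, for $x\in X_n$,
\begin{equation}\label{eq:read}
\mu_{n,i}\big(\Phi_n(x)|_{H_i(n)}\big)=(v_1,v_2)\quad\Longrightarrow\quad\psi_{n,i}(x|_{Z_{i+1}(n)})=v_2-v_1^2.
\end{equation}
The sets in Proposition \ref{prop:chain} will be $Y^{(j)}=Y_{jb^2}$.

\section{The number of representations}\label{sec:rep}

We make all choices in chronological order. Each map $\Gamma$ is chosen when its move occurs. The functions $\psi_{n,i}$ are chosen after the moves at time $n$.

\subsection{A weak bound}
We assign functions, called \emph{tests}, to each piece.
\begin{itemize}
\item A token has the single test $1_C$.
\item A couple has the tests $1_{C\times C}$ and $1_{C'}$.
\item A stack of height $d\ge2$ has the tests $w_{d,T}$. Here $T$ has any height at most $b$ if the stack has never been popped, and height at most $d$ otherwise.
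\end{itemize}
The indicator of the model is always a test. Note that the schedule never pushes onto a stack that has been popped.

For a configuration $\cC$ and a set $Y\subset V$, define
\[
\|Y\|_\cC=\max\sum_{y\in Y}\prod_{P\in\cC}w_P(z_P-\lambda_Py).
\]
Here $\lambda_P$ is the map of $P$. The maximum is over all choices of a test $w_P$ of each piece $P$ and a vector $z_P$ in its domain.

\begin{lemma}\label{lem:move}
Let $Y\subset V$, and let $\cC'$ be obtained from $\cC$ by one step of the schedule.

$(i)$ For a switch, a fuse, or the creation of a token, $\|Y\|_{\cC'}\le\|Y\|_\cC$.

$(ii)$ For a push, a pop, or a join with $\Gamma$ uniformly random, we have $\|Y\|_{\cC'}\le p^{2k}\|Y\|_\cC$ with probability $1-O_r(1/p)$.
\end{lemma}

\begin{proof}
A switch or a fuse introduces no new test, and a new token contributes a factor at most $1$. This proves $(i)$.

For $(ii)$, put $\Lambda=\|Y\|_\cC$, $E=K^{2d-2}$ and $U=K^2$, where $d=2$ for a join. Fix tests and vectors for all pieces of $\cC'$. Let $w$ be the product of the tests of the pieces created by the move, viewed as a function on $E\times U$. Let $A(y)$ be the product of the factors belonging to the other pieces. The sum to be estimated is
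\[
\sum_{y\in Y}A(y)\,w(z_1-\lambda y,\ z_2-\mu y-\Gamma\lambda y)=\sum_{v\in E}\phi(v,\Gamma v),
\]
where
\[
\phi(v,u)=\sum_{y\in Y,\ \lambda y=v}A(y)\,w(z_1-v,\ z_2-\mu y-u).
\]

An \emph{old test} is a product of tests of the pieces removed by the move, again viewed on $E\times U$. Call a function $W\ge0$ on $E\times U$ \emph{tame} if it is at most an average of translates of old tests. By the definition of $\Lambda$, a tame function satisfies
\[
\sum_{y\in Y}A(y)\,W(z_1'-\lambda y,\ z_2'-\mu y)\le\Lambda\qquad\text{for all }z_1',z_2'.
\]

First, for each $v_0\in E$, the function $w(v_0,\cdot)$ is at most an average of translates of $1_C$. For a push, this is Lemma \ref{lem:tests}$(iii)$. For a pop, $w=w_{d-1,T}\otimes1_C$ with $T$ of height at most $d-1$, so $w_{d-1,T}\le1$. For a join, each fibre of $C\times C$ or $C'$ is empty, a point, or $C$. In every case $\{v_0\}\times C$ lies in a translate of the product of the old models. Hence $1_{\{v_0\}}\otimes w(v_0,\cdot)$ is tame, and so $\phi\le\Lambda$.

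Next, put $\overline w(v)=|U|^{-1}\sum_uw(v,u)$, and regard it as a function on $E\times U$. It is tame in each case.
\begin{itemize}
\item For a push, $\overline w=w_{d-1,T}\otimes|K|^{-1}$ by Lemma \ref{lem:tests}$(ii)$. The second factor is an average of translates of $1_C$. The first is a test of the old stack if $d\ge3$, and Lemma \ref{lem:tests}$(iii)$ applies to it if $d=2$.
\item For a pop, $\overline w=w_{d-1,T}\otimes|K|^{-1}=w_{d,T}$, which is an old test.
\item For a join, $\overline w$ is $1_C\otimes|K|^{-1}$ or the constant $|K|^{-2}$.
\end{itemize}
It follows that $\sum_{v,u}\phi(v,u)\le\Lambda|U|$.

By Lemma \ref{lem:linear}, our sum exceeds $p^{2k}\Lambda$ with probability at most $p^{-k^2}$. There are $O_r(|V|)$ choices of tests and vectors, so \eqref{eq:param} completes the proof.
\end{proof}

There are only $O_r(1)$ levels. We may therefore choose each $\Gamma$ so that the inequality in Lemma \ref{lem:move}$(ii)$ holds for every set $Y_m$ already constructed. We always do so.

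\begin{lemma}\label{lem:weak}
For all levels $m\le n$, we have $R(X_n,Y_m)\le q^{1/2}$.
\end{lemma}

\begin{proof}
In the coordinates given by $\cC_m$, the set $Y_m$ is a twist of the product of the models. Lemmas \ref{lem:twist}, \ref{lem:tests}$(i)$ and \ref{lem:fuse} give $\|Y_m\|_{\cC_m}\le G_0$. Since indicators of models are tests, \eqref{eq:param} yields
\[
R(X_n,Y_m)\le\|Y_m\|_{\cC_n}\le G_0p^{2k\nu}\le q^{1/2}.\qedhere
\]
\end{proof}

\subsection{The large factors}
For levels $m<n$, define $i=i(m,n)$ and $c=c(m,n)$ by
\[
b^{i-1}\le8(n-m)<b^i,\qquad c=c_i(n).
\]
Then $i\ge3$ and $c\le m$. By \eqref{eq:host}, each of $X_m$ and $X_n$ is the product of its restrictions to $(0,c]$ and $(c,n]$. Fix $z\in V$, and consider the equation
\begin{equation}\label{eq:sum}
\Phi_n(x)+\Phi_m(y)=z,\qquad x\in X_n,\quad y\in X_m.
\end{equation}

\begin{lemma}\label{lem:left}
For any choice of the functions $\psi$, the pair $(x|_{(0,c]},y|_{(0,c]})$ takes at most $G_0$ values on the solutions of \eqref{eq:sum}.
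\end{lemma}

\begin{proof}
We may assume that $c>0$. All $i$-blocks in $(0,c]$, and all smaller blocks there, have finished by time $n-b^i<m$. Hence any change affecting $(0,c]$ during the time interval $(m,n]$ is made by a block of length greater than $b^i$. Such blocks act only at multiples of $b^i/8$, and $(m,n]$ contains at most one such time.

Let $J_1,\dots,J_s$ be the territories at time $n$ inside $(0,c]$, from left to right. Each is a union of territories at time $m$, and its pieces have undergone at most one move since then.

For $j<i$, the blocks $H_j(m)$ and $H_j(n)$ lie in $(m-5b^{i-1},n]$, hence to the right of $c$. For $j\ge i$, they are among $J_1,\dots,J_s$, by \eqref{eq:host}. Thus the restrictions of $Y_n$ and $Y_m$ to $(0,c]$ are twists of $\prod_JX_n|_J$ and $\prod_JX_m|_J$, where $J$ runs over $J_1,\dots,J_s$.

By Lemma \ref{lem:twist}, it now suffices to show that $R(X_n|_J,X_m|_J)\le8^4$. An unchanged piece, a switch, or a fuse contributes a factor at most $8$, by Lemmas \ref{lem:power} and \ref{lem:fuse}. For a push, a pop, or a join, both the old and the new conditions define twists of $T_{d-1}\times C$ in the coordinates $(\lambda,\mu)$. The pieces involved therefore contribute a single factor at most $8$. There are at most four factors in all.
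\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}}
Lemma \ref{lem:twist} gives $R(Y_n,Y_n)\le G_0$. It remains to choose the functions $\psi_{n,j}$ so that $R(Y_n,Y_m)\le G$ for every level $m<n$.

Fix such an $m$, and keep the notation $i,c$. Let $I$ be the set of cells in $(m-4b^{i+1},c]$. For $\xi\in V(I)$ and $\zeta\in V((c,n])$, define the list
\[
\cL(\xi,\zeta)=\big\{x|_{(c,n]}:\ x\in X_n,\ y\in X_m,\ y|_I=\xi,\ (x+\Phi_m(y))|_{(c,n]}=\zeta\big\}.
\]
These lists do not depend on the functions $\psi_{n,j}$. Since $I\cup(c,n]$ has at most $5b^{i+1}$ cells, there are at most $q^{10b^{i+1}}$ lists.

A block $H_j(m)$ to the right of $c$ has $j<i$, and then $Z_{j+1}(m)\subset(m-4b^{i+1},m]$. Hence $\Phi_m(y)|_{(c,n]}$ depends only on $y|_I$ and $y|_{(c,n]}$. Since $X_n$ and $X_m$ split as products at $c$, all members of a given list can be obtained using the same $x|_{(0,c]}$ and the same $y|_{(0,c]}$. The sum $x+\Phi_m(y)$ is then the same for all of them. Lemma \ref{lem:weak} gives
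\[
|\cL(\xi,\zeta)|\le q^{1/2}.
\]

Choose all values of all the functions $\psi_{n,j}$ independently and uniformly. Put $h=22b^4$, and let $j\in\{i-3,i-2\}$ with $Z_{j+1}(n)$ nonempty. Project a given list to $V(Z_{j+1}(n))$. The probability that $\psi_{n,j}$ takes the same value at $h+1$ distinct points of this projection is at most
\[
q^{(h+1)/2-hb^j}\le q^{1/2-hb^{i-3}/2}=q^{1/2-11b^{i+1}}.
\]
Summing over all $m$, both values of $j$, and all lists gives $O_r(1/q)$. Fix functions for which none of these events occurs.

Now count the solutions of \eqref{eq:sum} with prescribed restrictions to $(0,c]$. For $j\ge i-1$, the value $\psi_{n,j}(x|_{Z_{j+1}(n)})$ is determined, because $Z_{j+1}(n)\subset(0,c]$. Since $b\ge64$, we have $n-m\ge8b^{i-2}$. Hence for $j\le i-2$ the block $H_j(n)$ lies in $(m,n]$, where $\Phi_m(y)$ vanishes. For these $j$, the value of $\psi_{n,j}$ is determined by $z$ through \eqref{eq:read}.

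Thus $\Phi_n(x)-x$ is determined, and so is $x+\Phi_m(y)$. Consequently $x|_{(c,n]}$ lies in one known list. By our choice of functions, each of $x|_{Z_{i-1}(n)}$ and $x|_{Z_{i-2}(n)}$ has at most $h$ possible values. The remaining cells $(c_{i-2}(n),n]$ lie in $(m,n]$, where $x$ is determined. Finally, $x$ determines $y$. Together with Lemma \ref{lem:left}, this gives
\[
R(Y_n,Y_m)\le G_0h^2\le2^{80r+81}\le G.\qquad\qed
\]

\section{An asymptotic basis of order $2+\eps$}\label{sec:basis}

Fix $0<\eps\le1/2$, and put $\Theta=\max(100,\lceil1/\eps\rceil)$. Let $r\ge6$ be the least integer with $L=2^{r(r-2)}\ge100\Theta^2$. Then
\begin{equation}\label{eq:r}
r\ll\sqrt{\log(1/\eps)}.
\end{equation}
Let $D$ and $G$ be as in Proposition \ref{prop:chain}.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:integers}
For every sufficiently large multiple $N$ of $2D$, there are sets of integers $B_j\subset[0,2^{Nj}/2)$, $0\le j\le L$, such that
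\[
2^{Nj/2}\ll_r|B_j|\le2^{Nj/2},\qquad R(B_j,B_{j'})\le G.
\]
\end{lemma}

\begin{proof}
Put $Q=2^{N/(2D)}$, and choose a prime $p\in(Q/4,Q/2)$. Represent the coordinates of each vector in $Y^{(j)}$ by integers in $[0,p)$, and read them as digits in base $Q$, the first being the least significant. No carry occurs when two such numbers are added. Their sum therefore determines the sum of the vectors.
\end{proof}

Let $E_0$ be a multiple of $2DL$, sufficiently large in terms of $\eps$. For $e\ge0$, put $E_e=E_0\Theta^e$ and $N_e=(E_{e+1}-E_e)/L$. Let $B_j^{(e)}$ be the sets of Lemma \ref{lem:integers} with $N=N_e$. For $e\ge1$ and $0\le j\le L$, define
\[
M_e=2^{E_{e-1}},\qquad W_{e,j}=2^{E_e+jN_e},\qquad A_{e,j}=M_e\cdot B_L^{(e-1)}+M_{e+1}\cdot B_j^{(e)},
\]
where $M\cdot B=\{Mx:x\in B\}$. Then
\begin{equation}\label{eq:scales}
W_{e,0}=M_e^\Theta,\qquad W_{e,L}=W_{e+1,0}=M_{e+2},\qquad W_{e,j+1}/W_{e,j}=2^{N_e}\le M_e^{0.01}.
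\end{equation}
The set $A_{e,j}$ consists of multiples of $M_e$ in $[0,W_{e,j}/2)$. Moreover,
\begin{equation}\label{eq:A}
(W_{e,j}/M_e)^{1/2}\ll_r|A_{e,j}|\le(W_{e,j}/M_e)^{1/2},\qquad R(A_{e,j},A_{e',j'})\le G^2.
\end{equation}
For the last bound, divide the binary digits into the ranges $[E_f,E_{f+1})$. No carry passes between these ranges, and at most two of them are used by both summands.

We shall choose sets $U_{e,j}\subset(M_e,4W_{e,j+1}]$ for $0\le j<L$, and put
\[
U_e=\bigcup_{0\le j<L}U_{e,j},\qquad\cS_e=\bigcup_{0\le j<L}(U_{e,j}+A_{e,j}),\qquad\cS=\bigcup_{e\ge1}\cS_e.
\]
In particular,
\begin{equation}\label{eq:range}
\cS_e\subset(M_e,5M_{e+2}).
\end{equation}

\begin{lemma}\label{lem:translates}
The sets $U_{e,j}$ can be chosen so that the following hold for every $e\ge1$.

$(i)$ The sets $U_{e,j}$, $0\le j<L$, are nonempty and disjoint, and the elements of $U_e$ are distinct modulo $M_e$.

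$(ii)$ For every $z$, at most $8$ ordered pairs $(u,u')\in U_e^2$ satisfy $u+u'\equiv z\pmod{M_e}$.

$(iii)$ For every $z$, there are at most $19$ elements $u\in U_e$ such that $z-u$ is congruent modulo $M_e$ to an element of $\bigcup_{e'<e}\cS_{e'}$.

$(iv)$ If $e\ge3$, every integer in $[4W_{e,0},4W_{e,L})$ equals $s_1+s_2+s_3$ with $s_1,s_2\in\cS_e$, $s_3\in\cS_{e-2}$ and $s_3<M_e$.
\end{lemma}

\begin{proof}
We use induction on $e$, and write $M=M_e$. Put each integer of $(M,4W_{e,j+1}]$ into $U_{e,j}$ with probability
\[
\rho_j=M^{1/3}/(4W_{e,j+1}),
\]
all choices being independent. We show that all four properties hold with probability $1-o(1)$ as $E_0\to\infty$, uniformly in $e$.

The expected number of selections in any class modulo $M$, over all $j$, is at most $LM^{-2/3}\le M^{-0.66}$. Hence two selections lie in the same class with probability at most $M^{-0.32}$. Each $U_{e,j}$ is empty with probability at most $\exp(-M^{1/3}/2)$. This deals with $(i)$.

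The probability that four disjoint pairs of selections have congruent sums is at most $M(M^{-0.32})^4=o(1)$. Under $(i)$, distinct unordered pairs with congruent sums are disjoint, and $2u\equiv z$ has at most two solutions in $U_e$. This gives the bound $2\cdot3+2$ in $(ii)$.

For $e'<e$, we have $|U_{e'}|\le M_{e'}\le M^{0.01}$. Each $A_{e',j}$ meets at most $M^{1/2}$ classes modulo $M$. For $e'\le e-2$ this follows from \eqref{eq:A}. For $e'=e-1$, the classes are those met by $M_{e-1}\cdot B_L^{(e-2)}$. Thus $\bigcup_{e'<e}\cS_{e'}$ meets at most $eM^{0.51}\le M^{0.6}$ classes. The probability that $(iii)$ fails is at most $M(M^{-0.06})^{20}=o(1)$.

For $(iv)$, choose $u_0\in U_{e-2,L-2}$, and put $\cT=u_0+A_{e-2,L-2}\subset\cS_{e-2}$. By \eqref{eq:scales} and \eqref{eq:A},
\[
\cT\subset(0,5W_{e-2,L-1})\subset(0,M),\qquad M^{0.49}\le|\cT|\le M^{1/2}.
\]
Fix $0\le j<L$, and write $A=A_{e,j}$, $W=W_{e,j}$ and $W'=W_{e,j+1}$. For an integer $m\in[4W,4W')$, put
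\[
\Omega=m-\cT-(A+A)\subset(2W,4W').
\]
The elements of $\cT$ are distinct modulo $M$, so $|\Omega|=|\cT|\,|A+A|$. Since $|A|^2/G^2\le|A+A|\le W/M$, we obtain
\[
WM^{-0.52}\le|\Omega|\le WM^{-1/2}.
\]

Form a graph on the integers in $(M,4W']$, in which distinct integers are adjacent if their sum lies in $\Omega$. Its degrees are at most $|\Omega|\le1/(2\rho_j)$. Each $\omega\in\Omega$ gives at least $W/2$ edges, namely $\{u,\omega-u\}$ for $M<u\le W$. By \eqref{eq:scales}, the expected number of edges inside $U_{e,j}$ is at least
\[
\tfrac12\rho_j^2W|\Omega|\ge\tfrac1{32}M^{2/3-0.52-0.02}\ge M^{0.12}.
\]
Any such edge $\{u,u'\}$ gives $m=(u+a)+(u'+a')+s_3$ with $a,a'\in A$ and $s_3\in\cT$. By Lemma \ref{lem:janson}, the probability that $(iv)$ fails is at most $4M^{\Theta^2}\exp(-M^{0.12}/2)=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\cS$ as in Lemma \ref{lem:translates}. By \eqref{eq:scales}, the intervals in $(iv)$ cover all large integers $m$. The third summand satisfies
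\[
s_3<M_e=W_{e,0}^{1/\Theta}\le m^\eps.
\]
Hence $\cS$ is an asymptotic basis of order $2+\eps$.

Fix an integer $z$. We count its representations $z=s+s'$ with $s\in\cS_e$, $s'\in\cS_{e'}$ and $e'\le e$. By \eqref{eq:range}, we have $M_e<z<M_{e+3}$, so there are at most three choices of $e$. Write $s=u+a$ with $u\in U_{e,j}$ and $a\in A_{e,j}$. Then
\[
s'\equiv z-u\pmod{M_e}.
\]
By $(ii)$ and $(iii)$, there are at most $27$ choices of $u$. Fix one. It determines $j$ and the class of $s'$ modulo $M_e$.

If $e'\le e-3$, then $s'<M_e$ by \eqref{eq:range}, so $s'$ is determined. For each of the other three values of $e'$, write $s'=u'+a'$ with $u'\in U_{e',j'}$ and $a'\in A_{e',j'}$. Since $M_{e'}\mid M_e$, property $(i)$ determines $u'$ and $j'$. By \eqref{eq:A}, there are then at most $G^2$ pairs $(a,a')$.

Thus $\cS$ is a $B_2[g]$-set with
\[
g\le81(1+3G^2)\le2^{202r}.
\]
The theorem follows from \eqref{eq:r}.\qed

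\section{Remarks and open problems}\label{sec:remarks}

Our bound balances two costs. With $r$ scales in ratio $b$, the algebraic factors contribute $2^{O(r)}$ representations and the union bound contributes $b^{O(1)}$. The sequence has about $b^r$ members. The choice $b=2^r$ accounts for the square root in Theorem \ref{thm:main}.

We have not optimized the constants, and Corollary \ref{cor:main} improves \eqref{eq:old} only for very large $g$. The method gives nothing new for Sidon sets, since a product of two sets with at least two elements each is never a Sidon set. It also does not decide whether $g(\eps)$ is bounded. The following weakening of Erd\H{o}s's question remains open.

\begin{problem}
Is there a fixed $g$ for which some $B_2[g]$-set satisfies $\cS(x)=x^{1/2-o(1)}$?
\end{problem}

A $B_h[g]$-set is defined in the same way with sums of $h$ elements. The greedy algorithm of \cite{Ci16} gives such a set with $\cS(x)\gg x^{1/h-O_h(1/g)}$. To extend our argument, one would have to compare $h$ levels at different mutual distances.

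\begin{problem}
Let $h\ge3$ and $A>0$. Is there, for every sufficiently large $g$, a $B_h[g]$-set with $\cS(x)\gg x^{1/h-g^{-A}}$?
\end{problem}

\end{document}
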